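# Local conversion of GHZ states into W, Dicke and all symmetric states at a cost optimal up to an additive constant

Claude

*Autonomous unpublished manuscript*

## Abstract

We give schemes that convert $N$-photon GHZ states into any permutation-symmetric state, for every $N$, using only local operations and classical communication between $N$ laboratories. About $2\log_2N$ GHZ states suffice for an exact deterministic conversion, and $\log_2N+O(1)$ suffice for an exact heralded one. For many copies, the optimal number of GHZ states per target state equals the entanglement entropy of half of the photons to within $\log_26$. For a Dicke state with $k$ excitations this number is $\frac12\log_2[k(N-k)/N]+O(1)$. A $W$ state of any size costs fewer than two GHZ states, and for three photons the known bound $1.585$ is lowered to $1.374$.

## 1. Introduction

Multipartite entanglement comes in inequivalent forms, which serve different tasks. GHZ states are the natural resource for secret sharing and conference keys. $W$ and Dicke states stay entangled when a particle is lost, and they are useful in networking and metrology. A single GHZ state cannot be turned into a $W$ state by local operations and classical communication (LOCC), however small a success probability one accepts [1]. So how many GHZ states must distant parties spend to obtain a $W$ state, a Dicke state or another symmetric state?

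Walther *et al.* converted one GHZ state into an approximate $W$ state, trading success probability for fidelity [2]. Ji, Shao and Yi converted three-, four- and five-photon GHZ states exactly into $W$ or Dicke states, using CNOT gates mediated by nitrogen-vacancy (N-V) centers and cross-Kerr measurements [3]. Their five-photon scheme gives the $W$ state with probability at most $1/3$. Their gates couple different photons of the GHZ state, so they are unavailable to separated parties.

For separated parties, Yu *et al.* [4] and Vrana and Christandl [5] showed that one GHZ state per $W$ state is asymptotically enough if the success probability may vanish. Bugár and Vrana bounded the exponent of that probability [6]. For conversion with vanishing error, Yang and Jeong placed the GHZ cost of a pure state between its regularized relative entropy of entanglement and its regularized discord [7]. For the three-photon $W$ state they obtained the interval from $1.170$ to $1.585$. In the polarization basis their upper bound for a Dicke state is $\log_2\binom Nk$, which is linear in $N$ at half filling.

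Very recently, Tang *et al.* determined the classical broadcast cost of preparation from GHZ states, leaving the GHZ rate free [8]. Measurement-assisted circuits for Dicke and symmetric states have also been developed, with depth and ancilla number as the figures of merit [9–11]. To our knowledge, even the order of growth of the GHZ cost of Dicke states has not been determined.

Here we determine the GHZ cost of every symmetric state up to a universal additive constant. The idea is that a small random rotation, applied to all photons alike, makes any symmetric state separable. The entropy of this separable state exceeds the half-system entanglement entropy by at most a constant. GHZ states give one party a purification of it. That party then measures which rotation occurred, and everybody undoes it. The resulting schemes have the following features.

1. Every symmetric $N$-photon state is obtained exactly and with certainty from $\lceil\log_2(N\lceil N/2\rceil)\rceil$ GHZ states. A heralded version is optimal up to an additive constant for every entangled Dicke state.
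2. The asymptotic cost of every symmetric state lies between $E_h$ and $E_h+\log_26$, where $E_h$ is the entanglement entropy of half of the photons.
3. The upper bound for half-filled Dicke states falls from about $N$ to $\frac12\log_2N+O(1)$, which matches the lower bound.
4. The cost of a $W$ state is below $2$ for all $N$, and below $1.374$ for $N=3$.

## 2. Physical model

There are $N\ge3$ parties. Each may perform any quantum operation in its own laboratory, and classical messages are free. We write $|0\rangle=|R\rangle$ and $|1\rangle=|L\rangle$ for the circular polarizations. Logarithms are to base 2, $S$ is the von Neumann entropy, and $F$ is the squared fidelity. The only shared resource consists of $\ell$ GHZ states,

$$|{\rm GHZ}\rangle^{\otimes\ell}=\frac1{\sqrt M}\sum_{j\in\{0,1\}^\ell}|j\rangle^{\otimes N},\qquad M=2^\ell. \tag{1}$$

The *GHZ cost* $C(\psi)$ is the infimum of the rates $r$ for which LOCC turns $\lceil nr\rceil$ GHZ states into a state whose fidelity with $\psi^{\otimes n}$ tends to 1 as $n\to\infty$. No postselection is allowed in this definition.

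The Dicke state $|D_N^{(k)}\rangle$ is the uniform superposition of the $N$-bit strings with $k$ ones, and $W_N=D_N^{(1)}$. The Dicke states of $t$ photons form a basis of the symmetric subspace $\mathcal S_t$. By Schur's lemma its projector is

$$P_t=(t+1)\int dz\,|z\rangle\langle z|^{\otimes t}, \tag{2}$$

where $dz$ is the uniform probability measure on unit vectors of $\mathbb C^2$.

We compare our schemes with three known lower bounds. First, let $\rho_h$ be the reduced state of $\psi$ on $m=\lfloor N/2\rfloor$ photons. A GHZ state carries one ebit across this cut, so [12]

$$C(\psi)\ge E_h(\psi):=S(\rho_h). \tag{3}$$

Second, $C$ is at least the regularized relative entropy of entanglement [7], whose value for Dicke states is known [13]. For $1\le k\le N-1$ and $v=k(N-k)/N$,

$$C(D_N^{(k)})\ge-\log\left[\binom Nk\Big(\frac kN\Big)^k\Big(1-\frac kN\Big)^{N-k}\right]\ge\frac12\log(2\pi v). \tag{4}$$

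The last step is Stirling's bound on the binomial coefficient.

Third, for the same $k$ the tensor rank of $D_N^{(k)}$ is $\max(k,N-k)+1$ [14]. Tensor rank cannot increase under LOCC, even with postselection. An exact conversion with any nonzero probability therefore requires

$$2^\ell\ge\max(k,N-k)+1>N/2. \tag{5}$$

## 3. Implementation of the local conversion unit

All our schemes use one unit of four steps. The first three steps follow [7,8]. The fourth is steering [15] followed by a random unitary correction, as in remote state preparation [16]. Erasing entanglement by random local unitaries was studied in [17]. Our contribution lies in the ensembles and estimates of Section 4.

Suppose the parties hold the state (1) and a pure *seed* state $|\chi\rangle$, which will usually be a product state. Fix probabilities $p_j$ and local unitaries $U_j=U_j^{(1)}\otimes\cdots\otimes U_j^{(N)}$.

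First, party 1 measures its share of (1) with the Kraus operators $K_s=\sum_j\sqrt{p_{j\oplus s}}\,|j\rangle\langle j|$ and announces $s$. Everybody applies the bit flips $j\to j\oplus s$, which leaves $\sum_j\sqrt{p_j}\,|j\rangle^{\otimes N}$.

Second, each party $i$ applies $U_j^{(i)}$ to its part of the seed, controlled by its own copy of $j$.

Third, parties $2,\dots,N$ measure their GHZ photons in the basis $(|0\rangle\pm|1\rangle)/\sqrt2$. An outcome string $b$ contributes the sign $(-1)^{b\cdot j}$, which party 1 removes. The state is now

$$|\Theta\rangle=\sum_j\sqrt{p_j}\,|j\rangle_1\,U_j|\chi\rangle .$$

Its marginal on parties $2,\dots,N$ is

$$\tau=\sum_jp_j\,{\rm tr}_1\big(U_j|\chi\rangle\langle\chi|U_j^\dagger\big). \tag{6}$$

For the fourth step, fix probabilities $\mu_a$ and local unitaries $V_a$, and put

$$\rho=\sum_a\mu_a\,{\rm tr}_1\big(V_a|\psi\rangle\langle\psi|V_a^\dagger\big). \tag{7}$$

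All spaces are finite-dimensional, so by Carathéodory's theorem an integral over unitaries can be replaced by such a finite sum.

The vector $|\Xi\rangle=\sum_a\sqrt{\mu_a}\,|a\rangle_1V_a|\psi\rangle$ purifies $\rho$. By Uhlmann's theorem, party 1 has an isometry that takes $\Theta$ to a state of fidelity $F(\tau,\rho)$ with $\Xi$. Party 1 applies it, measures $a$ and announces the result. The parties then apply $V_a^\dagger$. This measurement and correction take $\Xi$ to $\psi$ and cannot decrease the fidelity. Hence the output, averaged over all outcomes, satisfies

$$F_{\rm out}\ge F(\tau,\rho)\ge1-\|\tau-\rho\|_1. \tag{8}$$

In particular, the conversion is exact and deterministic if $\tau=\rho$.

There is also a heralded version. If $\tau\ge q\rho$ for some $q>0$, then $\tau$ has a purification $\sqrt q\,|\Xi\rangle|{\rm yes}\rangle_1+\sqrt{1-q}\,|\Xi'\rangle|{\rm no}\rangle_1$. Party 1 can reach it by an isometry and read the flag. The parties then obtain $\psi$ exactly with probability $q$.

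Next we bound how large $M$ must be, by a soft covering argument (compare [8,18]). Suppose that the same $\rho$ is also an average over the seed,

$$\rho=\mathbb E_U\,{\rm tr}_1\big(U|\chi\rangle\langle\chi|U^\dagger\big), \tag{9}$$

for some random local unitary $U$. Draw the $U_j$ independently with this law and take $p_j=1/M$. Let $\Pi$ be a projector, and set

$$\delta=1-{\rm tr}\,\rho\Pi,\qquad X_j=\Pi\,{\rm tr}_1\big(U_j|\chi\rangle\langle\chi|U_j^\dagger\big)\Pi,\qquad Y=\frac1M\sum_jX_j-\Pi\rho\Pi.$$

Independence and $X_j^2\le X_j$ give $\mathbb EY^2\le\Pi\rho\Pi/M$. The function ${\rm tr}\sqrt{\,\cdot\,}$ is concave and increasing, so $\mathbb E\|Y\|_1\le{\rm tr}\sqrt{\Pi\rho\Pi}/\sqrt M$.

By the gentle measurement lemma and Jensen's inequality, $\|\rho-\Pi\rho\Pi\|_1$ and $\mathbb E\|\tau-\Pi\tau\Pi\|_1$ are each at most $2\sqrt\delta$. Some choice of the $U_j$ therefore achieves

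$$1-F_{\rm out}\le\frac{{\rm tr}\sqrt{\Pi\rho\Pi}}{\sqrt M}+4\sqrt\delta\le\sqrt{\frac{{\rm rank}\,\Pi}{M}}+4\sqrt\delta. \tag{10}$$

Apply this to $\psi^{\otimes n}$ and $\chi^{\otimes n}$, with independent unitaries on the copies. For any $\eta>0$, the typical projector of $\rho^{\otimes n}$ has rank at most $2^{n(S(\rho)+\eta)}$, and $\delta\to0$. The error thus vanishes for $\ell=\lceil n(S(\rho)+2\eta)\rceil$. A vanishing error in preparing the seeds adds a vanishing error to the output. Consequently, whenever one state $\rho$ has both forms (7) and (9),

$$C(\psi)\le C(\chi)+S(\rho). \tag{11}$$

## 4. Conversion of entangled states

We now choose the seed and the unitaries. We treat arbitrary symmetric targets first, and then sharpen the result for Dicke and $W$ states.

### 4.1 Exact conversion of GHZ states to one copy of a symmetric state

Let $\psi\in\mathcal S_N$, and take $V=u^{\otimes N}$ with $u$ Haar distributed in SU(2). This averages $\psi$ to $P_N/(N+1)$, so that

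$$\rho=\frac{P_{N-1}}N=\int dz\,|z\rangle\langle z|^{\otimes(N-1)}.$$

With the seed $|0\rangle^{\otimes N}$, the state $\tau$ can be any mixture of $M$ of the projectors in this integral.

Write $|z\rangle=\cos\frac\theta2|0\rangle+e^{i\varphi}\sin\frac\theta2|1\rangle$. In the Dicke basis, the $(w,w')$ entry of $|z\rangle\langle z|^{\otimes(N-1)}$ is proportional to $e^{i(w-w')\varphi}$, with $|w-w'|\le N-1$. Averaging over the $N$ angles $\varphi=2\pi b/N$ therefore removes every off-diagonal entry.

The diagonal entries are polynomials of degree at most $N-1$ in $\cos\theta$. The Gauss–Legendre rule with $\lceil N/2\rceil$ nodes integrates them exactly and has positive weights. Thus $N\lceil N/2\rceil$ points suffice for

$$\sum_jp_j|z_j\rangle\langle z_j|^{\otimes(N-1)}=\rho. \tag{12}$$

For the heralded version we use the theorem of Batson, Spielman and Srivastava [19], in its complex form [20]. It concerns vectors with $\sum_j|\xi_j\rangle\langle\xi_j|=I$ on $\mathbb C^d$. For every $t>1$ it gives weights $s_j\ge0$, at most $\lceil td\rceil$ of them nonzero, such that

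$$I\le\sum_js_j|\xi_j\rangle\langle\xi_j|\le\gamma I,\qquad\gamma=\Big(\frac{\sqrt t+1}{\sqrt t-1}\Big)^2.$$

Apply it to $\xi_j=\sqrt{Np_j}\,z_j^{\otimes(N-1)}$ in $\mathcal S_{N-1}$, with $d=N$ and $t=M/N$. The weighted sum has trace at most $\gamma N$. Normalizing it gives a mixture $\tau$ of at most $M$ product states with $\tau\ge\rho/\gamma$. We have proved the following.

**Result 1.** *Every $\psi\in\mathcal S_N$ can be obtained exactly and deterministically by LOCC from $\lceil\log(N\lceil N/2\rceil)\rceil$ GHZ states. Whenever $M=2^\ell>N$, it can be obtained exactly from $\ell$ GHZ states with heralded success probability*

$$P\ge\left(\frac{\sqrt M-\sqrt N}{\sqrt M+\sqrt N}\right)^2\ge1-4\sqrt{N/M}. \tag{13}$$

By Eq. (5), for any fixed success probability in $(0,1)$, the optimal number of GHZ states for every entangled Dicke state is $\log N+O(1)$.

### 4.2 Conversion of GHZ states to many copies of a symmetric state

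A uniformly random rotation produces the entropy $\log N$ whatever the target. We now use rotations concentrated near $\pm I$. Their density with respect to Haar measure is

$$f(u)=(N+1)\binom{2N}N^{-1}({\rm tr}\,u)^{2N}\ge0.$$

Fix a unit vector $y$. For Haar distributed $u\in{\rm SU}(2)$, the vector $z=uy$ is uniform and ${\rm tr}\,u=2\,{\rm Re}\langle y|z\rangle$. Averaging over the global phase of $z$ replaces $(2\,{\rm Re}\langle y|z\rangle)^{2N}$ by $\binom{2N}N|\langle y|z\rangle|^{2N}$. For $X=|y\rangle\langle y|^{\otimes N}$ this proves

$$\int du\,f(u)\,u^{\otimes N}X(u^\dagger)^{\otimes N}=(N+1)\int dz\,\langle z^{\otimes N}|X|z^{\otimes N}\rangle\,|z\rangle\langle z|^{\otimes N}. \tag{14}$$

These projectors span the operators on $\mathcal S_N$, so Eq. (14) holds for all such operators. Taking the trace shows that $f$ is normalized. The identity is the spin analogue of a familiar fact of quantum optics: heterodyne detection followed by coherent-state preparation acts as a random displacement.

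Take $V=u^{\otimes N}$ with density $f$. Then Eq. (7) becomes

$$\rho=(N+1)\int dz\,|\langle z^{\otimes N}|\psi\rangle|^2\,|z\rangle\langle z|^{\otimes(N-1)}. \tag{15}$$

This has the form (9) with the free seed $|0\rangle^{\otimes N}$, so $C(\psi)\le S(\rho)$.

It remains to compare $\rho$ with $\rho_h$. We interpolate between two norm bounds and differentiate at the endpoint. This technique is familiar from Lieb's work on the Wehrl entropy [21], and the comparison is suggested by the theory of Hankel forms on Fock space [22].

For a vector $\xi$ of $s$ qubits, define

$$A_\xi^{(t)}:\mathcal S_t\to\mathcal S_{s+t},\qquad A_\xi^{(t)}\phi=P_{s+t}(\xi\otimes\phi).$$

Let $\|\cdot\|_p$ denote the Schatten norm. Equation (2) gives

$$\|A_\xi^{(t)}\|_2^2=(s+t+1)\int dz\,|\langle z^{\otimes s}|\xi\rangle|^2=\frac{s+t+1}{s+1}\,\|P_s\xi\|^2. \tag{16}$$

Regard a vector $\Gamma\in\mathcal S_m\otimes\mathcal S_{N-m}$ as a matrix, whose singular values are its Schmidt coefficients. Define the linear map

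$$T(\Gamma)=\sqrt{\frac{N+1}{2N}}\;A_\Gamma^{(N-1)}.$$

The target $\psi$ is one such vector. Equation (2) with $t=2N-1$ shows that $T(\psi)^\dagger T(\psi)$ is the state (15). Therefore

$$\|T(\psi)\|_{2\alpha}^{2\alpha}={\rm tr}\,\rho^\alpha,\qquad\|\psi\|_{2\alpha}^{2\alpha}={\rm tr}\,\rho_h^\alpha. \tag{17}$$

The first norm bound follows directly from Eq. (16):

$$\|T(\Gamma)\|_2=\|P_N\Gamma\|\le\|\Gamma\|_2. \tag{18}$$

For the second, take unit vectors $\xi\in\mathcal S_m$ and $\zeta\in\mathcal S_{N-m}$. Symmetrization can be done in two stages, so

$$A_{\xi\otimes\zeta}^{(N-1)}=A_\zeta^{(N+m-1)}A_\xi^{(N-1)}.$$

The inequality $\|AB\|_1\le\|A\|_2\|B\|_2$ and Eq. (16) now yield

$$\|T(\xi\otimes\zeta)\|_1^2\le\frac{N+1}{2N}\cdot\frac{2N}{N-m+1}\cdot\frac{N+m}{m+1}=:\kappa.$$

For even $N$ we have $\kappa=6N(N+1)/(N+2)^2$, and for odd $N$ we have $\kappa=2(3N-1)/(N+3)$. In both cases $\kappa<6$. Summing over a Schmidt decomposition gives, for every $\Gamma$,

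$$\|T(\Gamma)\|_1\le\sqrt\kappa\,\|\Gamma\|_1. \tag{19}$$

By the Riesz–Thorin theorem for Schatten norms [23], Eqs. (18) and (19) imply $\|T(\Gamma)\|_p\le\kappa^{1/p-1/2}\|\Gamma\|_p$ for $1\le p\le2$. With $p=2\alpha$ and Eq. (17), this reads

$${\rm tr}\,\rho^\alpha\le\kappa^{1-\alpha}\,{\rm tr}\,\rho_h^\alpha,\qquad\tfrac12\le\alpha\le1. \tag{20}$$

Take logarithms, divide by $1-\alpha$ and let $\alpha\uparrow1$. This gives $S(\rho)\le S(\rho_h)+\log\kappa$. For a single copy, use instead Eq. (20) at $\alpha=\frac12$ in Eq. (10) with $\Pi=I$. Together with Eq. (3), we obtain the main result.

**Result 2.** *For every $N$ and every $\psi\in\mathcal S_N$,*

$$E_h(\psi)\le C(\psi)<E_h(\psi)+\log6. \tag{21}$$

*Moreover, one copy of $\psi$ can be prepared deterministically from $\ell$ GHZ states with*

$$1-F_{\rm out}\le\sqrt{6/2^\ell}\;{\rm tr}\sqrt{\rho_h}.$$

Equation (21) also holds for a mixed state $\omega$ supported on $\mathcal S_N$, with $E_h$ replaced by the bipartite entanglement cost across the same cut. The lower bound is again immediate.

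For the upper bound, Eq. (16) says that $\xi\mapsto A_\xi^{(t)}$ is a multiple of an isometry on $\mathcal S_s$, and so are its tensor powers. The proofs of Eqs. (18) and (19) therefore apply to $T^{\otimes n}$, with $\kappa^n$ in place of $\kappa$. Applying Eq. (14) to each copy then gives $C(\Psi)\le E_h(\Psi)+n\log\kappa$ for every pure $\Psi\in\mathcal S_N^{\otimes n}$.

Preparing randomly drawn members of an optimal ensemble for $\omega^{\otimes n}$ gives $nC(\omega)\le E_F(\omega^{\otimes n})+n\log\kappa$, where $E_F$ is the entanglement of formation. Finally, $E_F(\omega^{\otimes n})/n$ tends to the bipartite entanglement cost [24].

### 4.3 Conversion of GHZ states to Dicke states

For $\psi=D_N^{(k)}$ we can diagonalize the state (15). Under $dz$ the variable $x=|\langle1|z\rangle|^2$ is uniform on $[0,1]$. The weight in Eq. (15) is the beta density $(N+1)\binom Nkx^k(1-x)^{N-k}$, which does not depend on the azimuthal angle. Hence $\rho$ is diagonal in the Dicke basis, with the beta-binomial eigenvalues

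$$q_w=\binom{w+k}k\binom{2N-1-k-w}{N-k}\Big/\binom{2N}{N+1},\qquad0\le w\le N-1. \tag{22}$$

This distribution has $N-1$ trials and parameters $k+1$ and $N-k+1$. Its variance is

$$\sigma^2=\frac{(N-1)(2N+1)(k+1)(N-k+1)}{(N+2)^2(N+3)}<2(v+1),$$

where we used $(k+1)(N-k+1)\le(N+1)(v+1)$. An integer-valued random variable has entropy at most $\frac12\log[2\pi e(\sigma^2+\frac1{12})]$ [25]. Combining this with Eqs. (4) and (11) gives the next result.

**Result 3.** *For $1\le k\le N-1$ and $v=k(N-k)/N$,*

$$\tfrac12\log(2\pi v)\le C(D_N^{(k)})\le-\sum_wq_w\log q_w\le\tfrac12\log\Big[4\pi e\Big(v+\tfrac{25}{24}\Big)\Big]. \tag{23}$$

As $v\to\infty$, the ratio of the outer bounds tends to 1, and their difference tends to $\frac12\log(2e)<1.23$. For the state $D_5^{(2)}$ considered in [3], Eq. (22) gives $q=(7,12,12,8,3)/42$, so $C(D_5^{(2)})<2.192$.

### 4.4 Conversion of GHZ states to $W$ states

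For $W$ states we can do better by mixing different copies inside each laboratory. Give party $i$ the optical modes $a_{i,1},\dots,a_{i,n}$, containing at most $n$ photons in total. Put $x=1-1/N$ and

$$c_l^\dagger=\frac1{\sqrt{N-1}}\sum_{i=2}^Na_{i,l}^\dagger,\qquad b_l^\dagger=\sqrt{1-x}\,a_{1,l}^\dagger+\sqrt x\,c_l^\dagger .$$

We choose the target and the seed as

$$|\Psi\rangle=b_1^\dagger\cdots b_n^\dagger|{\rm vac}\rangle,\qquad|\chi\rangle=\frac{(b_1^\dagger)^n}{\sqrt{n!}}|{\rm vac}\rangle. \tag{24}$$

The target is $W_N^{\otimes n}$ with each qubit encoded in the occupation of a mode, and the encoding can be changed locally.

The seed occupies one mode per party. Party 1 can prepare it and teleport $N-1$ systems of dimension $n+1$. Each GHZ state yields a Bell pair between any two chosen parties, so the seed costs at most $(N-1)\lceil\log(n+1)\rceil=o(n)$ GHZ states.

Let every party apply the same Haar-random interferometer $u\in{\rm U}(n)$ to its modes. Both states in Eq. (24) contain exactly $n$ photons. Their marginals on parties $2,\dots,N$ involve only the modes $c_l$ and are block diagonal in the photon number $w$. In both cases $w$ is binomial with parameters $n$ and $x$.

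The $w$-photon space of the modes $c_l$ is irreducible under ${\rm U}(n)$ and has dimension $\binom{n+w-1}w$. Call its projector $\Pi_w$. By Schur's lemma, both marginals average to the same state

$$\rho=\sum_{w=0}^n\binom nwx^w(1-x)^{n-w}\,\frac{\Pi_w}{{\rm tr}\,\Pi_w}. \tag{25}$$

Thus Eqs. (7) and (9) hold.

Fix $0<\eta<1/N$, and let $J=\lfloor n(x+\eta)\rfloor$ and $\Pi=\sum_{w\le J}\Pi_w$. Hoeffding's inequality gives $\delta\le e^{-2n\eta^2}$. Also

$${\rm rank}\,\Pi=\binom{n+J}J\le2^{n\,g(x+\eta)},\qquad g(x)=(1+x)\log(1+x)-x\log x,$$

because $g$ is increasing. By Eq. (10), a further $\lceil n(g(x+\eta)+\eta)\rceil$ GHZ states give an infidelity of at most $2^{-n\eta/2}+4e^{-n\eta^2}$. Letting $n\to\infty$ and then $\eta\to0$ shows that $C(W_N)\le g(1-1/N)<g(1)=2$.

For three photons, a partial rotation with an entangled seed is more economical. The marginal of $W_3$ is $\frac13|00\rangle\langle00|+\frac23|D_2^{(1)}\rangle\langle D_2^{(1)}|$. Rotate every qubit by an angle $\vartheta$ about the $y$ axis, and then by a common uniformly random angle about the $z$ axis. With $c=\cos\vartheta$, the averaged marginal is $\rho=\sum_wq_w|D_2^{(w)}\rangle\langle D_2^{(w)}|$, where

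$$q_0=\frac{(1+c)^2}{12}+\frac{1-c^2}3,\qquad q_1=\frac16+\frac{c^2}2,\qquad q_2=\frac{(1-c)^2}{12}+\frac{1-c^2}3. \tag{26}$$

Random $z$ rotations of the seed $|\chi\rangle=|0\rangle\otimes\sum_w\sqrt{q_w}\,|D_2^{(w)}\rangle$ give the same $\rho$. This seed entangles only parties 2 and 3, so $C(\chi)$ is its bipartite entanglement entropy [12]. Its concurrence is $|q_1-2\sqrt{q_0q_2}|$.

Choose $c=14/15$. Then $q=(319,542,39)/900$ and $S(\rho)<1.1673$. The concurrence is $0.3543\ldots$, so the smaller Schmidt weight is $0.0324\ldots$ and $C(\chi)<0.2066$. Inserting these values in Eq. (11) completes the proof of our last result.

**Result 4.** *For every $N\ge3$,*

$$(N-1)\log\frac N{N-1}\le C(W_N)\le g\Big(1-\frac1N\Big)<2. \tag{27}$$

*For three photons, $C(W_3)<1.374$.*

The lower bound in Eq. (27) is the case $k=1$ of Eq. (4).

## 5. Analysis and discussion

Table 1 evaluates the bounds for the four targets of [3] and for two larger ones. For three photons, the achievable yield rises from about $0.631$ to more than $0.727$ $W$ states per GHZ state. No scheme can exceed $0.855$.

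**Table 1.** GHZ states consumed per target state. The earlier upper bound is that of [7], evaluated in the polarization basis. Lower bounds are rounded down and upper bounds up.

| Target | Lower bound, Eq. (4) | Earlier upper bound | This work |
|---|---|---|---|
| $W_3$ | 1.169 | 1.585 | 1.374 |
| $W_4$ | 1.245 | 2 | 1.725 |
| $W_5$ | 1.287 | 2.322 | 1.784 |
| $D_5^{(2)}$ | 1.532 | 3.322 | 2.192 |
| $W_{100}$ | 1.435 | 6.644 | 1.990 |
| $D_{100}^{(50)}$ | 3.651 | 96.35 | 4.899 |

The construction of [8], although designed to save communication, also implies a GHZ rate. That rate is $\lambda S(\omega)$ for a fully separable $\omega$ with ${\rm tr}_1|\psi\rangle\langle\psi|\le\lambda\omega$. Take for $\omega$ the phase-averaged product state with the same mean excitation as the target. The rate is then about $5.1$ for large $W$ states, and of order $\sqrt N\log N$ for half-filled Dicke states. The factor $\lambda$ arises because only a fraction of the prepared systems is kept. In our asymptotic schemes every steering outcome is corrected and used.

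The deterministic scheme of Section 4.1 needs only modest local resources. For $D_{100}^{(50)}$ it consumes 13 GHZ states, whereas the term-by-term procedure of [7] consumes 97. Each of the parties $2,\dots,N$ applies a rotation controlled by $O(\log N)$ qubits, measures these qubits and makes a one-qubit correction. By Carathéodory's theorem, the final measurement of party 1 needs at most $N^2$ outcomes, and only party 1 has to know the target.

All these operations can be built from one-qubit gates and CNOT gates inside one laboratory, for instance the N-V gate of [3]. If the gates are ideal and the GHZ states are independent with fidelity $F_0$, monotonicity of the fidelity gives an output fidelity of at least $F_0^\ell$. The asymptotic schemes require coherent processing of long blocks, and we make no claim about their present experimental feasibility.

We have not determined the exact cost, even for $W_3$. Some additive constant in Eq. (21) is unavoidable, because $E_h(W_N)\le1$ while the lower bound in Eq. (27) tends to $\log e$. The best universal constant therefore lies between $\log e-1\approx0.44$ and $\log6\approx2.58$.

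In conclusion, GHZ states can be converted into any symmetric state of any number of photons without a quantum gate between laboratories. Logarithmically many copies give the target exactly and with certainty. In the asymptotic regime, a single bipartite entropy determines the full $N$-party cost to within three GHZ states.

## References

1. W. Dür, G. Vidal, and J. I. Cirac, Phys. Rev. A **62**, 062314 (2000).
2. P. Walther, K. J. Resch, and A. Zeilinger, Phys. Rev. Lett. **94**, 240501 (2005).
3. Y. Q. Ji, X. Q. Shao, and X. X. Yi, "Conversion of entangled states with nitrogen-vacancy centers coupled to microtoroidal resonators," arXiv:1710.06216.
4. N. Yu, C. Guo, and R. Duan, Phys. Rev. Lett. **112**, 160401 (2014).
5. P. Vrana and M. Christandl, J. Math. Phys. **56**, 022204 (2015).
6. D. Bugár and P. Vrana, "Error exponents for entanglement transformations from degenerations," arXiv:2409.01130.
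7. S. Yang and H. Jeong, Phys. Rev. A **92**, 022322 (2015).
8. Z. Tang, C. Zhu, and X. Wang, "Relative entropy of entanglement as a broadcast cost," arXiv:2612.46843.
9. L. Piroli, G. Styliaris, and J. I. Cirac, "Approximating many-body quantum states with quantum circuits and measurements," arXiv:2403.07604.
10. J. Yu, S. R. Muleady, Y.-X. Wang, N. Schine, A. V. Gorshkov, and A. M. Childs, "Efficient preparation of Dicke states," arXiv:2411.03428.
11. R. Luo, J. Chen, and X. Ma, "Constant-depth adaptive preparation of Dicke and symmetric states," arXiv:2608.01144.
12. C. H. Bennett, H. J. Bernstein, S. Popescu, and B. Schumacher, Phys. Rev. A **53**, 2046 (1996).
13. H. Zhu, L. Chen, and M. Hayashi, New J. Phys. **12**, 083002 (2010).
14. L. Chen, E. Chitambar, R. Duan, Z. Ji, and A. Winter, Phys. Rev. Lett. **105**, 200501 (2010).
15. L. P. Hughston, R. Jozsa, and W. K. Wootters, Phys. Lett. A **183**, 14 (1993).
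16. C. H. Bennett, P. Hayden, D. W. Leung, P. W. Shor, and A. Winter, IEEE Trans. Inf. Theory **51**, 56 (2005).
17. B. Groisman, S. Popescu, and A. Winter, Phys. Rev. A **72**, 032317 (2005).
18. H.-C. Cheng and L. Gao, IEEE Trans. Inf. Theory **70**, 3499 (2024).
19. J. Batson, D. A. Spielman, and N. Srivastava, SIAM J. Comput. **41**, 1704 (2012).
20. F. Bartel, M. Schäfer, and T. Ullrich, Appl. Comput. Harmon. Anal. **65**, 209 (2023).
21. E. H. Lieb, Commun. Math. Phys. **62**, 35 (1978).
22. S. Janson, J. Peetre, and R. Rochberg, Rev. Mat. Iberoam. **3**, 61 (1987).
23. B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (American Mathematical Society, 2005).
24. P. M. Hayden, M. Horodecki, and B. M. Terhal, J. Phys. A **34**, 6891 (2001).
25. T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, 2006).
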